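\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}

\begin{document}

\title[The maximum over character twists]{The maximum over character twists of a Dirichlet polynomial with random multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Steinhaus random multiplicative function. For arbitrary coefficients $a_n$ and almost all primes $q>N$, we show that
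\[
\max_{\chi \bmod q}\Big|\sum_{n\leq N}a_nX(n)\chi(n)\Big|
\]
has the size of the largest of $q(\log q)^{O(1)}$ independent copies of the sum. For $a_n=1$ and $a_n=n^{-\alpha}$ we evaluate the logarithm of the maximum with a power-saving error, uniformly in $N$. This establishes in the model, with the predicted constants, the laws of Farmer--Gonek--Hughes, Montgomery--Lamzouri and Granville--Soundararajan. It also locates the transition to smooth number behaviour at $\log N\asymp\sqrt{\log q}\,\log\log q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set-up and the main results}

Let $X$ be a Steinhaus random multiplicative function, so that $X$ is completely multiplicative and the $X(p)$ are independent and uniform on the unit circle. Put
\[
D_N(X)=\frac1{\sqrt N}\sum_{n\leq N}X(n),\qquad Z_{N,\alpha}(X)=\sum_{n\leq N}\frac{X(n)}{n^{\alpha}}.
\]
Benatar and Nishry \cite{BN} bounded the maximum of $D_N$ over the twists $X(n)n^{it}$, as a model for the extreme values of the zeta function. The precise conjectures on such extreme values all rest on one assumption: the members of the family may be treated as independent samples, down to events which occur only once. We prove this assumption for the twists of $X$ by the characters of a typical prime modulus. It turns out to hold for \emph{every} Dirichlet polynomial.

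Throughout, $Q$ is a large integer and $q$ is chosen uniformly from the primes in $(Q,2Q]$, independently of $X$. A statement holds \textsl{typically} if its probability tends to $1$ as $Q\to\infty$. For $F(X)=\sum_{n\leq N}a_nX(n)$ we write
\[
\M_q(F)=\max_{\chi\bmod q}|F(X\chi)|.
\]
The union bound gives $\PP(\M_q(F)>V)\leq 2Q\,\PP(|F|>V)$. Our first result is the converse.

\begin{thm}\label{general}
Let $2\leq N\leq Q$ and let $a_1,\dots,a_N$ be any complex numbers with $\sum|a_n|^2=1$. For all $V\geq 1/Q$ and $0<\delta\leq1/2$,
\[
\PP\big(\M_q(F)\leq(1-\delta)V\big)\ll\frac{(\log Q)^8}{\delta^3\,Q\,\PP(|F|>V)},
\]
with an absolute implied constant.
\end{thm}

The second result evaluates the maximum for $D_N$ and $Z_{N,\alpha}$. With $\tau_k$ the $k$-fold divisor function, define
\[
g_k(\sigma)=\frac1{2k}\log\sum_{n\geq1}\frac{\tau_k(n)^2}{n^{2\sigma}},
\]
so that $g_k(1/2)=+\infty$, and
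\begin{equation}\label{Phidef}
\Phi_\alpha(L,H)=\inf_{\sigma\geq\alpha}\ \inf_{k\in\N}\Big\{(\sigma-\alpha)L+\frac H{2k}+g_k(\sigma)\Big\}.
\end{equation}

\begin{thm}\label{formula}
Fix $\alpha_0<1$. Suppose that $1/2\leq\alpha\leq\alpha_0$ and $\exp((\log_2Q)^4)\leq N\leq Q$, and put $\Phi=\Phi_\alpha(\log N,\log Q)$. Then typically
\[
\log\M_q(Z_{N,\alpha})=\Phi+O\big(\Phi^{3/4}(\log_2Q)^{1/2}\big),
\]
uniformly in $\alpha$ and $N$. The same formula, with $\alpha=1/2$, holds for $\log \M_q(D_N)$.
\end{thm}

\begin{rmks} $\,$
\begin{enumerate}[label=(\alph*)]
\item Take $\delta=1/\log Q$ in Theorem \ref{general}. Then levels which $|F|$ exceeds with probability $(\log Q)^{12}/Q$ are typically reached, up to a factor $1-\delta$. Levels of probability $o(1/Q)$ typically are not. This is so even when the number of random variables $X(p)$ involved is tiny compared with $q$.
\item We always have $\Phi\geq(\log_2Q)^3$ in Theorem \ref{formula}, so the error is $o(\Phi)$. For $\alpha=1/2$ and $N=Q$, the main term is $(\log Q)^{1/2+o(1)}$ and the error is $(\log Q)^{3/8+o(1)}$.
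\item These are theorems about the random model, and we do not prove the corresponding conjectures for $X\equiv1$. The average over $q$ is also essential to the proof. For the vertical maximum of \cite{BN} we obtain the same upper bound but only a weaker lower bound; see section \ref{contrast}.
\end{enumerate}
\end{rmks}

\subsection{Explicit forms}
Let $I_0$ be the modified Bessel function and $E_1(x)=\int_x^\infty e^{-t}\,dt/t$. Let $\Psi(N,y)$ count the $y$-smooth integers up to $N$. For $1/2<\sigma<1$ set
\[
G(\sigma)=\int_0^\infty\log I_0(t^{-\sigma})\,dt,\qquad
A(\sigma)=\frac1{1-\sigma}\Big(\frac{(1-\sigma)G(\sigma)}{\sigma}\Big)^{\sigma},
\]
and let
\[
c_1=1+\int_0^1\frac{\log I_0(t)}{t^2}\,dt+\int_1^\infty\frac{\log I_0(t)-t}{t^2}\,dt .
\]

\begin{cor}\label{explicit}
Let $N\leq Q$ and write $\log N=\vartheta\sqrt{\log Q}\,\log_2Q$. Each of the following holds typically.
\begin{enumerate}[label=(\roman*)]
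\item If $\vartheta\to\infty$, then $\log\M_q(D_N)\sim\sqrt{\log q\,\log\vartheta}$, and likewise for $Z_{N,1/2}$. In particular
\[
\M_q(Z_{Q,1/2})=\exp\Big(\big(\tfrac1{\sqrt2}+o(1)\big)\sqrt{\log q\log_2q}\Big).
\]
\item If $\vartheta\asymp1$, then
$\log\M_q(D_N)\sim\sqrt{\log q}\ \min_{a>0}\big(a\vartheta+\sqrt{E_1(2a)}\big)$.
\item If $\log N=(\log Q)^{\beta+o(1)}$ with $0<\beta<1/2$ fixed, then
\[
\max_{\chi\bmod q}\Big|\sum_{n\leq N}X(n)\chi(n)\Big|=\Psi\big(N,(\kappa(\beta)+o(1))\log q\log_2q\big),
\]
where $\kappa(\beta)=(\beta A(1-\beta))^{1/\beta}$.
\item If $1/2<\alpha<1$ is fixed, then
$\log\M_q(Z_{Q,\alpha})\sim A(\alpha)(\log q)^{1-\alpha}(\log_2q)^{-\alpha}$.
\item $\M_q(Z_{Q,1})=e^{\gamma}(\log_2q+\log_3q+c_1+o(1))$, where $\gamma$ is Euler's constant.
\end{enumerate}
\end{cor}

\subsection{Background and related results}

Part (i) is the model's version of the conjecture of Farmer, Gonek and Hughes \cite{FGH}. The order of magnitude in (iv) was conjectured for $\zeta$ by Montgomery \cite{Mon} and the constant by Lamzouri \cite{Lam}. Part (v) corresponds to a conjecture of Granville and Soundararajan \cite{GS2}. On the critical line, the best known lower bounds for $\zeta$ and for Dirichlet $L$-functions \cite{BS,BT} fall short of the prediction by roughly a factor $\log_2$ in the exponent.

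In the random setting, Aymone, Heap and Zhao \cite{AHZ} obtained the Farmer--Gonek--Hughes law for the maximum of \emph{independent} copies of $Z_{N,1/2}$. For the vertical twists of a single $X$, the bounds of \cite{BN} differ by a power of $\log_2N$ in the exponent. Xu and Yang \cite{XY} narrowed this gap by the resonance method. In the strip $1/2<\sigma<1$, Aymone \cite{Aym} recently proved bounds for the random Euler product which again differ by a power of $\log_2$.

Granville and Soundararajan \cite{GS1} conjectured that short character sums are governed by the $y$-smooth integers, with $y=(\log q+\log^2N)(\log_2q)^{O(1)}$; see \cite{Hou,Mun,DZZ} for later work. Hough \cite{Hou} gave heuristic reasons both for and against $\Psi(N,\log q\log_2q)$ being the true maximal size. In the model, (iii) shows that this value of $y$ is correct up to a constant for each $\beta<1/2$. The constant tends to infinity as $\beta\to1/2$, and (ii) describes the transition.

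On the way we evaluate the logarithm of $\E|D_N|^{2k}$ for all $k\in\N$ (Proposition \ref{moments}). Harper \cite{Har} determined these moments up to a factor $e^{O(k^2)}$ when $k\leq c\log N/\log_2N$, and earlier bounds appear in \cite{GS1}.

Some of our tools are familiar. The second moment over a random coset is standard for covering codes \cite{CHLL}. Averaging over $q$ by counting the prime divisors of a difference is the idea of Gallagher's larger sieve \cite{Gal}, and is used for mixing problems in \cite{BV}. The passage from moments to tails is the usual tilting argument, as in \cite{GS2,Lam}. What makes the second moment work for an arbitrary polynomial is Lemma \ref{energy}, an inequality of Caccioppoli type. It shows that $\log^+(|F|/V)$ has its Fourier mass on rationals of small height, however small its support may be.

\subsection{Notation}
The letters $p,q$ denote primes, $N$ is an integer, and $\log_j$ is the $j$-fold logarithm. We abbreviate
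\[
L=\log N,\qquad H=\log Q,\qquad \Lambda=\log H,\qquad \|F\|_r=(\E|F|^r)^{1/r}.
\]
For a reduced fraction $v=a/b$ let $X(v)=X(a)\overline{X(b)}$ and $h(v)=\log(ab)$. A square-integrable function $W$ of $(X(p))_{p\leq N}$ has a Fourier expansion $\sum_v\widehat W(v)X(v)$, where $v$ runs over the positive rationals composed of primes $p\leq N$.

\section{Some divisor sums}

\subsection{Preliminaries}
We begin by bounding the curvature of $\log\sum\tau_k(n)^2n^{-2\sigma}$ in each of its two parameters.

\begin{lem}\label{curv}
Let $k\in\N$.

a) If $s>0$ and $\sigma\geq1/2+s$, then $g_k'(\sigma)<0$ and
\[
0\leq g_k''(\sigma)\ll\frac{\log 2k}{s}\,|g_k'(\sigma)|+\frac1{s^2}.
\]

b) Let $\sigma>1/2$ and $f(y)=\sum_p\log\E|1-X(p)p^{-\sigma}|^{-2y}$, so that $f(j)=2jg_j(\sigma)$ for $j\in\N$. Then $0\leq f''(y)\ll g_k(\sigma)/k$ for $k/2\leq y\leq2k$.
\end{lem}

\begin{proof}
$\mathit{a)}$ Choose a random integer with probability proportional to $\tau_k(n)^2n^{-2\sigma}$. Its prime exponents $\nu_p$ are independent, and
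\[
-g_k'(\sigma)=\frac1k\sum_p\E[\nu_p]\log p,\qquad g_k''(\sigma)=\frac2k\sum_p\Var[\nu_p]\log^2p.
\]
Let $x=p^{-2\sigma}\leq1/2$. Euler's hypergeometric transformation gives
\[
\sum_{j\geq0}\tau_k(p^j)^2x^j=(1-x)^{1-2k}\sum_{j<k}\binom{k-1}j^2x^j.
\]
The last sum equals $(1-x)^{k-1}P_{k-1}(\frac{1+x}{1-x})$, where the Legendre polynomial $P_{k-1}$ has all its zeros in $(-1,1)$. It therefore factors as $\prod_{i<k}(1+b_ix)$ with $b_i>0$ and $\sum b_i=(k-1)^2$. Hence
\begin{align*}
\E[\nu_p]&=\frac{(2k-1)x}{1-x}+\sum_i\frac{b_ix}{1+b_ix}\leq2k^2x,\\
\Var[\nu_p]&=\frac{(2k-1)x}{(1-x)^2}+\sum_i\frac{b_ix}{(1+b_ix)^2}\leq2\,\E[\nu_p].
\end{align*}
The primes with $p^s\leq2k$ thus contribute at most $4s^{-1}\log(2k)|g_k'(\sigma)|$ to $g_k''(\sigma)$. The others contribute at most
\[
8k\sum_{p^s>2k}\frac{\log^2p}{p^{1+2s}}\leq4\sum_p\frac{\log^2p}{p^{1+s}}\ll s^{-2}.
\]

$\mathit{b)}$ Put $r=p^{-\sigma}$ and $\ell(\theta)=-\log|1-re^{i\theta}|$. The contribution of $p$ to $f''(y)$ is four times the variance of $\ell$ under the density proportional to $e^{2y\ell(\theta)}$ on $[-\pi,\pi]$. Since $r\leq2^{-1/2}$,
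\[
\ell(0)-\ell(\theta)=\tfrac12\log\Big(1+\frac{4r\sin^2(\theta/2)}{(1-r)^2}\Big)\asymp r\theta^2 .
\]
The variance is therefore $O(r^2)$. When $yr\geq1$ it is also
\[
\ll\int_{-\pi}^\pi r^2\theta^4e^{-cyr\theta^2}d\theta\Big/\int_{-\pi}^\pi e^{-Cyr\theta^2}d\theta\ll y^{-2},
\]
for some absolute $c,C>0$. Thus $k^2f''(y)\ll\sum_p\min(1,k^2p^{-2\sigma})$. The claim now follows from the Euler product bound
\begin{equation}\label{glower}
2kg_k(\sigma)\geq\sum_p\log(1+k^2p^{-2\sigma}).
\end{equation}
\end{proof}

\subsection{Moments of every order}
The next result says that Rankin's trick is essentially sharp for all even moments. Set
\[
B_k=\min_{\sigma\geq\alpha}\{(\sigma-\alpha)L+g_k(\sigma)\}.
\]

\begin{prop}\label{moments}
Let $F=Z_{N,\alpha}$ with $1/2\leq\alpha\leq1$, or let $F=D_N$ and $\alpha=1/2$. Uniformly for $N\geq3$ and $k\in\N$,
\[
0\leq B_k-\log\|F\|_{2k}\ll\sqrt{B_k}\,\log(2kL).
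\]
\end{prop}

\begin{proof}
Write $B=B_k$, $\lambda=\log(2kL)$, $g(s)=g_k(\alpha+s)$ and $\mu(s)=-g'(s)$. For real $v\geq0$, let $m(v)$ be the value of $\|F\|_{2k}$ when $N$ is replaced by $e^v$.

If a sum $F_1=\sum a_nX(n)$ has non-negative coefficients, then $|F_1|^{2k}$ has non-negative Fourier coefficients, which increase with the $a_n$. So $\|F_1\|_{2k}$ is monotone in the $a_n$, and $\|F_1F_2\|_{2k}\geq\|F_1\|_{2k}\|F_2\|_{2k}$ for two such sums. Also $\|Z_{M,\sigma}\|_{2k}$ increases to $e^{g_k(\sigma)}$ as $M\to\infty$. Comparing coefficients gives
\begin{equation}\label{rankin}
m(v)\leq e^{sv+g(s)}\qquad(s\geq0),
\end{equation}
which is the upper bound. Partial summation and the triangle inequality give
\begin{equation}\label{laplace}
e^{g(s)}\leq(1+s)\int_0^\infty m(v)e^{-sv}\,dv\qquad(s>0),
\end{equation}
the boundary term vanishing by \eqref{rankin} at $s/2$. Moreover
\begin{equation}\label{monotone}
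m(v)\ll L^{3/2}m(L)\qquad(0\leq v\leq L).
\end{equation}
For $Z_{N,\alpha}$ this is clear, as $m$ is non-decreasing. For $D_N$, multiply $\sum_{n\leq e^v}X(n)$ by $1+\sum_{p\leq Ne^{-v}}X(p)$. The second factor has $L^2$ norm $\gg(Ne^{-v}/L)^{1/2}$. The product is supported on $n\leq N$ and has coefficients $O(L)$. The two positivity properties then yield \eqref{monotone}.

Since $\|F\|_{2k}\geq\|F\|_2\geq1$, we may assume that $B\geq C_0\lambda^2$ for a large absolute $C_0$. Note that $B\leq L+g(1)\leq L+1$. Put $\varepsilon=B^{-1/2}$ and $K=\log(12L)$, and define $s>0$ and $L'<L$ by
\[
L=\mu(s-\varepsilon s)+\frac K{\varepsilon s},\qquad L'=\mu(s+\varepsilon s)-\frac K{\varepsilon s}.
\]
The first equation has a solution because its right side decreases continuously from $\infty$ to $0$. It implies $\varepsilon s\geq1/L$, and so $(1+s)/(\varepsilon s)\leq3L$.

Apply \eqref{rankin} at $s-\varepsilon s$ for $v\geq L$, and at $s+\varepsilon s$ for $0\leq v\leq L'$. By convexity,
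\[
g(s-\varepsilon s)-\varepsilon sL\leq g(s)-K,\qquad g(s+\varepsilon s)+\varepsilon sL'\leq g(s)-K.
\]
Hence each of these two ranges contributes at most $3Le^{g(s)-K}=e^{g(s)}/4$ to the right side of \eqref{laplace}. Using \eqref{monotone} in the remaining range, we get $e^{g(s)}\ll L^{5/2}m(L)e^{-sL'}$.

On $[s-\varepsilon s,s+\varepsilon s]$ we have $\mu\leq L$, so Lemma \ref{curv}a) shows that
\[
s(L-L')=s\int_{s-\varepsilon s}^{s+\varepsilon s}g''(u)\,du+\frac{2K}\varepsilon\ll\varepsilon\lambda sL+\frac\lambda\varepsilon.
\]
As $g(s)\geq0$, there is an absolute $C$, independent of $C_0$, such that
\[
\log m(L)\geq(1-C\varepsilon\lambda)(sL+g(s))-C\lambda\sqrt B.
\]
If $C_0\geq C^2$, the first factor is non-negative. Since $sL+g(s)\geq B$, the right side is then at least $B-2C\lambda\sqrt B$.
\end{proof}

\subsection{The optimal moment}
Let $M(\sigma)=\inf_k\{H/2k+g_k(\sigma)\}$. This is a non-increasing function, and $\Phi_\alpha(L,H)=\inf_{\sigma\geq\alpha}\{(\sigma-\alpha)L+M(\sigma)\}$. Part b) of the next lemma is essentially a calculation from \cite{Lam}.

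\begin{lem}\label{Msize}
Let $H\to\infty$.

a) If $\sigma=1/2+a/\Lambda$ with $\Lambda/H\leq a\ll1$, then $M(\sigma)\sim\sqrt{HE_1(2a)}$ uniformly.

b) Uniformly on compact subsets of $(1/2,1)$, we have $M(\sigma)\sim A(\sigma)H^{1-\sigma}\Lambda^{-\sigma}$.
\end{lem}

\begin{proof}
Since $-\log|1-re^{i\theta}|=r\cos\theta+O(r^2)$, for $\sigma\geq1/2+1/H$ we have
\[
g_k(\sigma)=\frac{S_k}{2k}+O(\Lambda),\qquad S_k=\sum_p\log I_0(2kp^{-\sigma}).
\]
By convexity, $S_k/2k$ increases with $k$. We also use $0\leq\log I_0(2x)\leq\min(2x,x^2)$, and $\log I_0(2x)\sim x^2$ as $x\to0$.

$\mathit{a)}$ Here $1\ll E_1(2a)\ll\Lambda$. Suppose that $\sqrt H/\Lambda\leq k\leq\sqrt H\Lambda$. The primes $p\leq H\Lambda^3$ contribute to $S_k$ at most
\[
2k\sum_{p\leq k^2}p^{-1/2}+k^2\sum_{k^2<p\leq H\Lambda^3}p^{-1}=o(k^2).
\]
By Mertens' theorem and partial summation, $\sum_{p>H\Lambda^3}p^{-2\sigma}=E_1(2a)+o(1)$. Thus $S_k\sim k^2E_1(2a)$. The minimum over this range of $k$ is therefore $(1+o(1))\sqrt{HE_1(2a)}$, taken at $k\sim\sqrt{H/E_1(2a)}$. Outside this range, one of $H/2k$ and $S_k/2k$ is $\gg\sqrt H\Lambda$, which is larger.

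$\mathit{b)}$ Put $y=(2k)^{1/\sigma}$. The prime number theorem gives $S_k\sim G(\sigma)y/\log y$ as $y\to\infty$; the above bounds on $\log I_0$ control the primes with $p/y$ small or large. If $y=bH\Lambda$ with $b\asymp1$, then
\[
\frac{H+S_k}{2k}\sim H^{1-\sigma}\Lambda^{-\sigma}\big(b^{-\sigma}+G(\sigma)b^{1-\sigma}\big).
\]
The bracket has minimum $A(\sigma)$, at $b=\sigma/((1-\sigma)G(\sigma))$. Very small and very large $b$ are excluded by the monotonicity of $H/2k$ and $S_k/2k$.
\end{proof}

\section{Proof of the main results}

\subsection{General polynomials}
Let $F$ be as in Theorem \ref{general}, and put $F^*=\sum_{n\leq N}a_nX(n)\log n$. We detect large values by means of the function
\[
W_U=\log^+(|F|/U)=\max\{0,\log(|F|/U)\}.
\]
Products with $W_U$ are understood to vanish wherever $W_U$ does.

\begin{lem}\label{energy}
For every $U>0$,
\[
\sum_vh(v)|\widehat{W_U}(v)|^2\leq\E\Big[W_U\,\Re\frac{F^*}F\Big].
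\]
\end{lem}

\begin{proof}
Write $W=W_U$ and let $\sigma>0$. Let $P_\sigma$ be convolution with the Poisson kernel of radius $p^{-\sigma}$ in each variable $X(p)$. It multiplies $\widehat W(v)$ by $e^{-\sigma h(v)}$.

Now $F$ is a polynomial in the variables $X(p)$. Hence $W$ extends to a continuous function on the closed polydisc which is subharmonic in each variable. It follows that
\[
P_\sigma W\geq W^{(\sigma)}:=\log^+\Big(\frac1U\Big|\sum_{n\leq N}a_nX(n)n^{-\sigma}\Big|\Big).
\]
As $W\geq0$, Parseval's identity gives
\[
\sum_v\frac{1-e^{-\sigma h(v)}}\sigma|\widehat W(v)|^2=\E\Big[W\,\frac{W-P_\sigma W}\sigma\Big]\leq\E\Big[W\,\frac{W-W^{(\sigma)}}\sigma\Big].
\]
The quotient $(W-W^{(\sigma)})/\sigma$ is bounded uniformly in $\sigma$ and $X$, because $z\mapsto\log^+|z|$ is Lipschitz. Where $|F|>U$, it tends to $\Re(F^*/F)$ as $\sigma\to0$. We conclude by Fatou's lemma on the left and dominated convergence on the right.
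\end{proof}

The next lemma shows that this expectation is hardly larger than the probability of the support of $W_U$.

\begin{lem}\label{local}
If $U\geq Q^{-2}$ and $1/Q\leq\eta\leq1/2$, then
\[
\E\Big[W_U\Big|\Re\frac{F^*}F\Big|\Big]\ll\frac{H^5}\eta\,\PP(|F|>e^{-\eta}U).
\]
\end{lem}

\begin{proof}
For $t\in[-1,1]$ let $\phi(t)=\sum_{n\leq N}a_nX(n)n^{it/H}$. The function $X(n)n^{it/H}$ has the same law as $X$. So the expectation in question equals
\begin{equation}\label{flow}
\frac H2\,\E\int_{\mathcal E}\log\frac{|\phi(t)|}U\,\Big|\Im\frac{\phi'(t)}{\phi(t)}\Big|\,dt,\qquad\mathcal E=\{t\in[-1,1]:|\phi(t)|>U\}.
\end{equation}
The function $\phi$ and all its derivatives are bounded by $\sum|a_n|\leq Q^{1/2}$. Its Taylor polynomial $R$ of degree $J=\lceil H\rceil$ therefore satisfies
\[
|\phi-R|,\ |\phi'-R'|\leq Q^{1/2}/J!\leq Q^{-10}\quad\text{on }[-1,1].
\]
Hence $|\phi'/\phi-R'/R|\leq1$ and $\log(|\phi|/U)\leq3H$ on $\mathcal E$. If $R\neq0$, then $R'/R$ is a sum of at most $J$ terms $1/(t-\rho)$, and $\int_\R|\Im(t-\rho)^{-1}|\,dt\leq\pi$ for each of them. Thus \eqref{flow} is $\ll H^3\,\PP(\mathcal E\neq\emptyset)$.

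Suppose that $\mathcal E\neq\emptyset$, so that $\max_{[-1,1]}|R|\geq U-Q^{-10}$. Markov's inequality for polynomials states that $|R'|\leq J^2\max_{[-1,1]}|R|$ on $[-1,1]$. So there is a subinterval of length $\eta/(4J^2)$ on which
\[
|\phi|\geq(1-\eta/4)U-2Q^{-10}>e^{-\eta}U.
\]
Taking the expected measure of $\{t\in[-1,1]:|\phi(t)|>e^{-\eta}U\}$, we obtain
\[
\frac\eta{4J^2}\,\PP(\mathcal E\neq\emptyset)\leq2\,\PP(|F|>e^{-\eta}U),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\mathcal T(u)=\PP(|F|>u)$. The claim is trivial unless $\mathcal T(V)\geq1/Q$ and $\delta\geq Q^{-1/3}$, which we assume. Put $J=\lceil H\rceil$, $\eta=\delta/(2J)$ and $V_j=Ve^{-2j\eta}$. Since $\mathcal T(V_J)/\mathcal T(V_0)\leq Q\leq e^J$, there is some $0\leq j<J$ with $\mathcal T(V_{j+1})\leq e\,\mathcal T(V_j)$.

Take $U=e^{-\eta}V_j\geq(1-\delta)V$ and $W=W_U$. We have $W\geq\eta$ whenever $|F|>V_j$. Together with Lemmas \ref{energy} and \ref{local}, this gives
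\begin{equation}\label{Wbounds}
\E[W]\geq\eta\,\mathcal T(V_j),\qquad\sum_vh(v)|\widehat W(v)|^2\ll H^5\eta^{-1}\mathcal T(V_j).
\end{equation}

For a fixed prime $q>Q$, orthogonality of characters gives
\[
\overline W_q:=\frac1{q-1}\sum_{\chi\bmod q}W(X\chi)=\sum_{\substack{v=a/b\\ q\mid a-b}}\widehat W(v)X(v).
\]
The term $v=1$ is the mean $\E[W]$. If $v\neq1$, then $0<|a-b|\leq ab$, so at most $h(v)/H$ primes $q>Q$ divide $a-b$. By Chebyshev's inequality and \eqref{Wbounds},
\[
\sum_{Q<q\leq2Q}\PP(\overline W_q=0)\leq\sum_{Q<q\leq2Q}\frac{\Var[\overline W_q]}{\E[W]^2}\leq\frac{\sum_vh(v)|\widehat W(v)|^2}{H\,\E[W]^2}\ll\frac{H^7}{\delta^3\,\mathcal T(V)}.
\]
The event $\M_q(F)\leq(1-\delta)V$ forces $\overline W_q=0$. It remains to divide by the number of primes in $(Q,2Q]$, which is $\gg Q/H$.
\end{proof}

\subsection{Partial sums}
From now on $F$ is $Z_{N,\alpha}$ or $D_N$. We keep the assumptions of Theorem \ref{formula}, so that $\Lambda^4\leq L\leq H$. Write
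\[
\Phi(H')=\Phi_\alpha(L,H')=\inf_k\Big\{B_k+\frac{H'}{2k}\Big\},\qquad\Phi=\Phi(H),\qquad w=\Phi^{3/4}\Lambda^{1/2}.
\]
For large $H$ we have
\begin{equation}\label{crude}
\Phi\geq\Lambda^3,\qquad\Phi(H')\leq\sqrt{H'\Lambda}+\Lambda\quad(H'\geq0).
\end{equation}
Indeed, if the expression in \eqref{Phidef} were below $\Lambda^3$, we would have $\sigma\leq\alpha_0+1/\Lambda$ and $k\geq H/(2\Lambda^3)$. By \eqref{glower}, $g_k(\sigma)\gg\pi(k^{1/\sigma})/k$ would then exceed a fixed power of $H$, a contradiction. For the second bound take $\sigma=\alpha+1/L$ and $k=\lfloor\sqrt{H'/\Lambda}\rfloor+1$, and note that $\tau_k^2\leq\tau_{k^2}$ gives $g_k(\sigma)\leq\frac k2\log\zeta(1+2/L)\leq k\Lambda/2$.

\begin{prop}\label{tails}
There is an absolute constant $C$ such that, for $H$ large in terms of $\alpha_0$,
\[
\PP(\log|F|>\Phi+w)\leq e^{-H-w},\qquad\PP(\log|F|>\Phi-Cw)\geq e^{-H+w}.
\]
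\end{prop}

\begin{proof}
\emph{The upper bound.} As $B_k$ is non-decreasing in $k$, there is a $k\leq H$ with $B_k+H/2k\leq\Phi+2\leq\Phi+w/2$. By Proposition \ref{moments}, the probability is at most $e^{2k(B_k-\Phi-w)}\leq e^{-H-w}$.

\emph{The lower bound.} Put $\varepsilon=w/\Phi\leq\Lambda^{-1/4}$, so that $\varepsilon w=\Lambda\sqrt\Phi$. Let $C_1\geq2$ be an absolute constant, to be chosen below. The function $\Phi(H')$ is continuous and $\Phi(0)\leq\Lambda$. So there is an $H'\in(0,H)$ with
\[
\Phi':=\Phi(H')=\Phi-C_1w\geq\Phi/2.
\]
Every $k$ satisfies $B_k+H'/2k\geq\Phi-(H-H')/2k$. Hence the infimum defining $\Phi'$ is attained, say at $(k,\sigma)$, and
\begin{equation}\label{slack}
2C_1kw\leq H-H'.
\end{equation}
In particular $k\leq H$. On the other hand, \eqref{crude} gives $H'\geq\Phi^2/(9\Lambda)$, so that $k\geq H'/(2\Phi)\geq\Phi/(18\Lambda)$ and $\varepsilon k\geq1$. Put $d=\lceil\varepsilon k\rceil\leq2\varepsilon k\leq k/2$.

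With $f$ as in Lemma \ref{curv}b), consider the convex function
\[
\psi(y)=f(y)+2y(\sigma-\alpha)L+H'-2y\Phi'.
\]
It vanishes at $k$ and is non-negative on $\N$, so $\psi'$ has a zero in $[k-1,k+1]$. Since $g_k(\sigma)\leq\Phi$, the lemma gives $\psi''\ll\Phi/k$ on $[k/2,2k]$. Therefore $\psi(k\pm d)\ll d^2\Phi/k\ll k\varepsilon w$.

Let $Y=\log|F|-\Phi'$. At the order $k$, the error in Proposition \ref{moments} is $O(\Lambda\sqrt\Phi)=O(\varepsilon w)$. So there is an absolute $C_2\geq1$, independent of $C_1$, such that
\[
\E[e^{2kY}]\geq e^{-H'-C_2k\varepsilon w},\qquad\E[e^{2(k\pm d)Y}]\leq e^{-H'+\psi(k\pm d)}\leq e^{-H'+C_2k\varepsilon w}.
\]
When $|Y|>2C_2w$, we have $e^{2kY}\leq e^{-4C_2dw}(e^{2(k+d)Y}+e^{2(k-d)Y})$. This event thus contributes at most $2e^{-H'-3C_2k\varepsilon w}$ to $\E[e^{2kY}]$, which is less than half of the total. Consequently
\[
\PP(|Y|\leq2C_2w)\geq\tfrac12e^{-H'-C_2k\varepsilon w-4C_2kw}\geq e^{-H'-6C_2kw}.
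\]
Choose $C_1=3C_2+1$. By \eqref{slack}, the last expression is at least $e^{-H+2kw}$. This proves the claim with $C=C_1+2C_2+1$.
\end{proof}

\begin{rmk}
The proof uses only the moments $\E|F|^{2j}$ with $j\leq2H$. By orthogonality, Proposition \ref{tails} therefore also holds when $X$ is replaced by a uniformly chosen Dirichlet character to any prime modulus exceeding $N^{2H}$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{formula}]
The union bound gives $\PP(\log\M_q(F)>\Phi+w)\leq2e^{-w}$. Next, apply Theorem \ref{general} to $F/\|F\|_2$, with $\delta=1/2$ and $V=e^{\Phi-Cw}/\|F\|_2$. Here $V\geq1$, because $\|F\|_2^2\leq1+L$. We get
\[
\PP\big(\log\M_q(F)\leq\Phi-Cw-\log2\big)\ll H^8e^{-w}.
\]
Both bounds tend to zero, since $w\geq\Lambda^{11/4}$.
\end{proof}

\subsection{Proof of Corollary \ref{explicit}}

(i) and (ii). Write $\sigma=1/2+a/\Lambda$, so that $(\sigma-1/2)L=a\vartheta\sqrt H$. Since $M$ is non-increasing, the restriction $a\geq\Lambda/H$ changes $\Phi$ by at most $1$. As $\vartheta\gg1$, comparison with $a=1$ shows that we may also take $a\ll1$. Lemma \ref{Msize}a) now gives
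\[
\Phi\sim\sqrt H\,\min_{a\geq\Lambda/H}\big(a\vartheta+\sqrt{E_1(2a)}\big),
\]
which proves (ii).

Let $\vartheta\to\infty$, and recall that $E_1(2a)=\log(1/a)+O(1)$ for $a\leq1$. The choice $a=1/\vartheta$ shows that the minimum is at most $(1+o(1))\sqrt{\log\vartheta}$. Conversely, for each $a$ we have either $a\vartheta\geq\log\vartheta$ or $E_1(2a)\geq(1+o(1))\log\vartheta$. This proves (i). When $N=Q$ we have $\log\vartheta\sim\Lambda/2$.

\smallskip
(iii) Here $\Phi\leq L+1$, so the error in Theorem \ref{formula} is $o(L/\Lambda)$. We must evaluate $L/2+\Phi=\inf_{\sigma\geq1/2}\{\sigma L+M(\sigma)\}$. Fix a small $\varepsilon>0$. By Lemma \ref{Msize}b), $M(1-\beta-\varepsilon)/L\to\infty$ and $M(1-\beta+\varepsilon/2)/L\to0$. So only the range $|\sigma-(1-\beta)|\leq\varepsilon$ matters.

Put $y=H\Lambda$. For fixed $c>0$, the function $\sigma L+cy^{1-\sigma}/\Lambda$ is minimised at $\sigma=1-\beta+o(1)$, where it equals $L-\frac L{\log y}(\log(L/c)-1+o(1))$. Letting $\varepsilon\to0$, we find that
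\begin{equation}\label{smoothvalue}
\frac L2+\Phi=L-\frac L{\log y}\Big(\log\frac L{A(1-\beta)}-1+o(1)\Big).
\end{equation}

Canfield, Erd\H os and Pomerance \cite{CEP} proved that
\[
\Psi(N,N^{1/u})=N\exp\big(-u(\log u+\log_2u-1+o(1))\big)
\]
as $u\to\infty$ with $u\leq(1-\varepsilon)\log N/\log_2N$. Take $u=L/\log(\kappa y)$ with $\kappa>0$ fixed. Then $u\log u\sim\beta L$ and $\log L\sim\beta\log y$, so
\[
\log\Psi(N,\kappa y)=L-\frac L{\log y}\Big(\log\frac{\beta L}{\kappa^\beta}-1+o(1)\Big).
\]
Comparing this with \eqref{smoothvalue}, for $\kappa$ on either side of $\kappa(\beta)$, proves (iii).

\smallskip
(iv) We have $\Phi\leq M(\alpha)$. If $\sigma>\alpha+\Lambda^{-2}$, then $(\sigma-\alpha)H$ already exceeds $M(\alpha)$. For the remaining $\sigma$, Lemma \ref{Msize}b) gives $M(\sigma)\sim A(\alpha)H^{1-\alpha}\Lambda^{-\alpha}$.

\smallskip
(v) The limiting distribution of $\zeta(1+it)$ is that of $Z=\sum_{n\geq1}X(n)/n$. Letting $T\to\infty$ in \cite[Theorem 1]{GS2} gives
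\[
\PP(|Z|>e^\gamma x)=\exp\big(-(1+o(1))e^{x-c_1}/x\big)\qquad(x\to\infty).
\]
For $x=\log_2Q+\log_3Q+c_1\pm\varepsilon$, this is $Q^{-\exp(\pm\varepsilon)+o(1)}$. Moreover
\[
\PP(|Z-Z_{Q,1}|>1/H)\leq H^4\sum_{n>Q^2}\frac{\tau_2(n)^2}{n^2}\ll Q^{-3/2}.
\]
The union bound, and Theorem \ref{general} with $\delta=1/H$, now give the two halves of (v). \qed

\subsection{Contrasting the vertical maximum}\label{contrast}

Let $\mathcal S=\sup_{|t|\leq Q}|D_N(X(n)n^{it})|$ be the quantity studied in \cite{BN}, with $N$ as in Theorem \ref{formula}. By monotonicity in the coefficients, differentiation in $t$ increases $\|D_N\|_{2k}$ by a factor of at most $L$. Hence the supremum over a unit interval has $L^{2k}$ norm at most $(1+L)\|D_N\|_{2k}$, and the first part of the proof of Proposition \ref{tails} applies to it.

In the other direction, let $k=\lfloor H/L\rfloor-1$ and suppose that $k\geq1$. The mean value theorem for Dirichlet polynomials gives $\mathcal S^{2k}\geq(1+O(N^k/Q))\,\E|D_N|^{2k}$. So, with probability $1-o(1)$,
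\[
B_k-O(1+\Lambda\sqrt{B_k})\leq\log\mathcal S\leq\Phi+O(w).
\]

Now take $L=H^\beta$ with $0<\beta<1/2$, which lies beyond the range of the lower bound in \cite{BN}. By \eqref{glower}, $g_k(\sigma)>L$ for $\sigma\leq1-\beta-\varepsilon$. Together with \eqref{smoothvalue}, this shows that
\[
\mathcal S=N^{1/2-\beta+o(1)}.
\]

We cannot prove the vertical analogue of the finer statement in Corollary \ref{explicit}(iii). In the proof of Theorem \ref{general}, the condition $q\mid a-b$ would become $|\log(a/b)|\ll1/Q$. A given fraction satisfies the first condition for very few $q$, whereas the second offers no parameter to average over.

\begin{thebibliography}{99}

\bibitem{Aym} M. Aymone, \emph{Random Dirichlet series in vertical lines}, arXiv:2612.28450.

\bibitem{AHZ} M. Aymone, W. Heap and J. Zhao, \emph{Partial sums of random multiplicative functions and extreme values of a model for the Riemann zeta function}, J. Lond. Math. Soc. 103 (2021), 1618--1642.

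\bibitem{BN} J. Benatar and A. Nishry, \emph{Extremal bounds for Dirichlet polynomials with random multiplicative coefficients}, Studia Math. 272 (2023), 59--80.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017), 1685--1701.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. 119 (2019), 104--134.

\bibitem{BV} E. Breuillard and P. P. Varj\'u, \emph{Cut-off phenomenon for the $ax+b$ Markov chain over a finite field}, Probab. Theory Related Fields 184 (2022), 85--113.

\bibitem{CEP} E. R. Canfield, P. Erd\H os and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory 17 (1983), 1--28.

\bibitem{CHLL} G. Cohen, I. Honkala, S. Litsyn and A. Lobstein, \emph{Covering Codes}, North-Holland, 1997.

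\bibitem{DZZ} Z. Dong, S. Zhao and G.-L. Zhou, \emph{Smooth approximations to character sums and zeta sums}, arXiv:2611.11389.

\bibitem{FGH} D. W. Farmer, S. M. Gonek and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. 609 (2007), 215--236.

\bibitem{Gal} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. 18 (1971), 77--81.

\bibitem{GS1} A. Granville and K. Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. 14 (2001), 365--397.

\bibitem{GS2} A. Granville and K. Soundararajan, \emph{Extreme values of $|\zeta(1+it)|$}, in The Riemann Zeta Function and Related Themes, Ramanujan Math. Soc. Lect. Notes Ser. 2, 2006, 65--80.

\bibitem{Har} A. J. Harper, \emph{Moments of random multiplicative functions, II: High moments}, Algebra Number Theory 13 (2019), 2277--2321.

\bibitem{Hou} B. Hough, \emph{The resonance method for large character sums}, Mathematika 59 (2013), 87--118.

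\bibitem{Lam} Y. Lamzouri, \emph{On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$}, Int. Math. Res. Not. (2011), 5449--5503.

\bibitem{Mon} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment. Math. Helv. 52 (1977), 511--518.

\bibitem{Mun} M. Munsch, \emph{The maximum size of short character sums}, arXiv:1805.07163.

\bibitem{XY} M. W. Xu and D. Yang, \emph{Extreme values of Dirichlet polynomials with multiplicative coefficients}, arXiv:2303.06739.

\end{thebibliography}

\end{document}
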